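\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M^{\mathrm{or}}_{\mathrm{FG}}}
\newcommand{\Mo}{\mathcal M^{\heartsuit}_{\mathrm{FG}}}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\sO}{\mathcal O}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
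\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}

\title[Oriented formal groups and Thom classes]{Moduli stack of oriented formal groups\\ and Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregoric's theorem on the moduli stack of oriented formal groups. The theorem says that this stack is geometric, that its underlying ordinary stack classifies formal groups, and that it recovers the sphere spectrum, the Adams--Novikov spectral sequence, and the $\infty$-category of spectra. The second assertion is equivalent to Quillen's theorem on complex bordism, which the original proof quotes. We prove that as well, by cutting Quillen's power operation argument down to one square of Thom spaces and one coefficient of a power series.
\end{abstract}

\maketitle

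\section*{Introduction}

Our aim is to derive the basic properties of the moduli stack of oriented formal groups from the elementary theory of complex orientations. This stack, written $\M$, assigns to an $\E$-ring the space of formal groups over it that carry an orientation in the sense of Lurie \cite{Ell2}. All formal groups are smooth, commutative and of dimension one. We write $\Mo$ for the classical stack of formal groups, $L$ for the Lazard ring, $S$ for the sphere spectrum, and $\MU$ and $\MP$ for complex bordism and its periodic version.

The result in question is the main theorem of \cite{Gre21}. Its terms are recalled in Subsections \ref{sub:stacks} and \ref{sub:or}.

\begin{introthm}[Theorem \ref{geometric}, Propositions \ref{heart}, \ref{functions} and \ref{ANSS}, and Theorem \ref{indcoh}]\label{main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The functor $\M$ is a geometric non-connective spectral stack.
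\item The canonical map $(\M)^\heartsuit\to\Mo$ is an equivalence.
\item The unit $S\to\sO(\M)$ is an equivalence of $\E$-rings.
\item From the second page on, the descent spectral sequence
$$
E_2^{s,t}=\mathrm H^s(\Mo;\pi_t(\sO_{\M}))\Rightarrow\pi_{t-s}(\sO(\M))
$$
is isomorphic to the Adams--Novikov spectral sequence.
\item Global sections give a symmetric monoidal equivalence $\IndCoh(\M)\simeq\Sp$.
\end{enumerate}
\end{introthm}

The deep assertion is (ii). As shown in \cite{Gre21}, it is equivalent to Quillen's Theorem $L\cong\pi_*(\MU)$ \cite{Qui69}. Quoting that theorem would only move the difficulty elsewhere, so we do not assume it. Nor do we assume Milnor's computation of $\pi_*(\MU)$ or Lazard's computation of $L$, and the Steenrod algebra is never used. What we take for granted about bordism is listed in Recollection \ref{facts}.

\begin{proof}[Sketch of proof]
The space $\M(A)$ is contractible for complex periodic $A$ and empty for all other $A$. Descent therefore asks only that certain obstruction classes vanish, and this can be tested after a faithfully flat extension. With the atlas $\Spec(\MP)$, we get (i).

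The map $\MU\to\MP$ has a retraction as a map of spectra. This alone forces the two Amitsur complexes to have the same totalization and the same spectral sequence. Since $\MU$ is obtained from $S$ by attaching cells of dimension at least two, (iii), (iv) and (v) follow.

For (ii), let $a\in\pi_d(\MU)$ with $d>0$, and suppose that all elements of lower degree come from $L$. Naturality of the $p$-fold diagonal, applied to a map representing $a$, gives an identity of power series. One coefficient of this identity says that $a$ comes from $L$ modulo $p$. Hence $L\to\pi_*(\MU)$ is surjective, and a count of ranks shows that it is injective.
\end{proof}

\subsection*{Relationship to prior work}
Theorem \ref{main} is due to Gregoric. We keep his atlas, and his deductions of (ii) from Quillen's Theorem and of (v) from (iii). In \cite{Gre25} he uses the same atlas to identify $\M$ with the even periodization of $\Spec(S)$. Proposition \ref{points} and its proof are Lurie's, and are included for completeness. The savings occur in three places.

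For (i), \cite{Gre21} passes through descent for modules, coalgebras and formal groups, and then through orientation classifiers. We use only the injectivity of a faithfully flat map on homotopy groups. That complex orientability can be descended directly is known: Konovalov and Prikhodko \cite[Section 5.2]{KP} do it with the Atiyah--Hirzebruch spectral sequence, referring to Balderrama, Davies and Linskens \cite[Lemma 4.1.2.3]{BDL}. We cite the latter through the former.

For (iii) and (iv), \cite{Gre21} appeals to Rognes's Hopf--Galois extensions and to a change-of-rings theorem respectively. Both are replaced by Lemma \ref{retract}, an instance of the usual double complex comparison of resolutions. The connectivity argument that completes (iii) goes back to Bousfield \cite{Bou}.

For (ii), the closest earlier work is Quillen's second proof of his theorem \cite{Qui71}, which rests on the power operations of tom Dieck \cite{tD}. See \cite[Chapter 2]{Pet} for a modern account and \cite{Tau} for a recent motivic version. The strategy of Section \ref{sec:bordism} is Quillen's, and Lemma \ref{square} is a special case of his formula relating power operations to Landweber--Novikov operations. We obtain that case without setting up either family of operations. Quillen goes on to localize at $p$, to determine the classes on lens spaces killed by an Euler class, and to remove powers of that Euler class by a descending induction. We replace these steps by reading off one coefficient in \eqref{series}. Finally, where he invokes Lazard's Theorem \cite{Laz}, we need only an upper bound on the number of generators of $L$. That bound is part of Lazard's cocycle lemma, and we include a short proof without claiming novelty for it.

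\section{Spectral stacks and complex orientations}

This section fixes definitions and lists the standard results that we use.

\subsection{Geometric stacks}\label{sub:stacks}
We adopt the definitions of \cite{Gre21}, including its convention of working inside a fixed universe. A map of $\E$-rings $A\to A'$ is \textit{faithfully flat} if it is so on $\pi_0$ and $\pi_*(A)\otimes_{\pi_0(A)}\pi_0(A')\cong\pi_*(A')$. A \textit{non-connective spectral stack} is a functor $X$ from $\E$-rings to spaces which preserves finite products and satisfies $X(A)\simeq\Tot X(A'^{\otimes_A(\bullet+1)})$ for all such maps. \textit{Ordinary stacks} are defined in the same way on commutative rings.

If $Y$ is an ordinary stack, then $A\mapsto Y(\pi_0(A))$ is a spectral one, since $\pi_0$ preserves finite products, faithfully flat maps and their \v Cech nerves. The left adjoint of this construction is the \textit{underlying ordinary stack} $X\mapsto X^\heartsuit$. It preserves colimits and takes $\Spec(A)$ to $\Spec(\pi_0(A))$. The functors $\sO$ and $\QCoh$ take colimits of stacks to limits, and take $\Spec(A)$ to $A$ and to its $\infty$-category of modules.

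\begin{definition}
A stack $X$ is \textit{geometric} if its diagonal is affine and it has an \textit{atlas}, that is, a map $\Spec(A^0)\to X$ whose base change to every affine is faithfully flat.
\end{definition}

An atlas is locally surjective, so $X$ is the colimit of its \v Cech nerve $\Spec(A^\bullet)$. Hence
\begin{equation}\label{presentation}
X^\heartsuit\simeq|\Spec(\pi_0(A^\bullet))|,\qquad \sO(X)\simeq\Tot(A^\bullet).
\end{equation}
The modules $\pi_t(A^\bullet)$ define a quasi-coherent sheaf $\pi_t(\sO_X)$ on $X^\heartsuit$. They form a complex which computes its cohomology, because affine schemes have no higher quasi-coherent cohomology. The \textit{descent spectral sequence} is the Bousfield--Kan spectral sequence of $A^\bullet$.

\begin{definition}\label{def:indcoh}
The $\infty$-category $\IndCoh(X)$ is the ind-completion of the thick subcategory of $\QCoh(X)$ generated by $\sO_X$. Its global sections functor is the mapping spectrum out of $\sO_X$.
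\end{definition}

\subsection{Complex orientations}
A \textit{complex orientation} of an $\E$-ring $A$ is a class $x_A\in\widetilde A^2(\CP^\infty)$ that restricts to $1\in\widetilde A^2(S^2)=\pi_0(A)$. We call $A$ \textit{weakly $2$-periodic} if the $A$-module $\Sigma^2A$ is locally free of rank one. Equivalently, the maps
\begin{equation}\label{periodic}
\pi_2(A)\otimes_{\pi_0(A)}\pi_n(A)\to\pi_{n+2}(A)
\end{equation}
are bijective for all $n$. If $A$ is also complex orientable, it is \textit{complex periodic}.

\begin{recollection}\label{facts}
Let $A$ be complex oriented. For (a) and (b), see \cite[Part II, \S\S2, 4 and 6]{Ada}.
\begin{enumerate}[label=(\alph*)]
\item We have $A^*(\CP^n)=A^*[x_A]/x_A^{n+1}$ and $A^*(X\times\CP^\infty)=A^*(X)[[x_A]]$. Complex vector bundles $\gamma$ have natural multiplicative Thom classes $U_\gamma$, and hence Thom isomorphisms, Euler classes $e(\gamma)$ and Gysin sequences. They have Chern classes obeying the splitting principle. The Euler class of a tensor product of line bundles is given by a formal group law.
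\item We have $\pi_*(A\otimes\MU)=\pi_*(A)[b_1,b_2,\dots]$ with $|b_i|=2i$. The two orientations of $A\otimes\MU$ satisfy $x_{\MU}=\sum_{i\ge0}b_ix_A^{i+1}$, where $b_0=1$.
\item The spectrum $\MU$ is connective with $\mathrm H_*(\MU;\Z)=\Z[b_1,b_2,\dots]$. Thus the fiber of $S\to\MU$ is $1$-connective. By Serre's theorems \cite{Ser}, $\pi_d(\MU)$ is finitely generated of the same rank as $\mathrm H_d(\MU;\Z)$.
\item The Thom spectrum $\MP$ over $\Z\times\mathrm{BU}$ is an $\E$-algebra over $\MU$. As a module it is free on the powers $u^k$, $k\in\Z$, of a unit $u\in\pi_2(\MP)$.
\end{enumerate}
\end{recollection}

\section{Moduli of oriented formal groups}

Here we prove Theorem \ref{main}. The isomorphism $L\cong\pi_*(\MU)$ is needed only in Subsection \ref{sub:heart}. It is proved in Section \ref{sec:bordism}, which does not depend on the present section.

\subsection{Oriented formal groups}\label{sub:or}
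We recall the definitions from \cite[Sections 1.6, 4.2 and 4.3]{Ell2}. A \textit{formal group} over an $\E$-ring $A$ is an abelian group object $H$ in cocommutative $A$-coalgebras, such that $H$ is flat over $A$ and $\pi_0(H)$ is the divided power coalgebra on an invertible $\pi_0(A)$-module. Its ring of functions is the dual $H^\vee$. After base change to a Zariski cover of $A$, we have $\pi_*(H^\vee)=\pi_*(A)[[t]]$ for a \textit{coordinate} $t$ of degree zero.

Let $\mathfrak m$ be the fiber of the augmentation $H^\vee\to A$. The \textit{dualizing line} $\omega=A\otimes_{H^\vee}\mathfrak m$ is locally free of rank one. The map $\mathfrak m\to\omega$ extracts linear terms and is surjective on homotopy groups.

A \textit{preorientation} is a pointed map from $S^2$ to the space $\Map(A,H)$ of coalgebra maps. It induces a map from $\mathfrak m$ to the reduced cochains $\Sigma^{-2}A$ of $S^2$, which factors through the \textit{Bott map} $\omega\to\Sigma^{-2}A$. An \textit{orientation} is a preorientation whose Bott map is an equivalence.

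\begin{prop}[{\cite[Proposition 4.3.23]{Ell2}}]\label{points}
The space $\M(A)$ is contractible if $A$ is complex periodic, and empty if it is not.
\end{prop}

\begin{proof}
The functor $X\mapsto A[X]$ from spaces to coalgebras preserves finite products and is left adjoint to $\Map(A,-)$. The free abelian group object on the pointed space $S^2$ is $\CP^\infty$. A preorientation of $H$ is therefore the same as a homomorphism $f:A[\CP^\infty]\to H$.

Suppose that $f$ is an orientation. Then $\Sigma^{-2}A\simeq\omega$ is locally free of rank one. Moreover the composite $\pi_{-2}(\mathfrak m)\to\widetilde A^2(\CP^\infty)\to\widetilde A^2(S^2)$ is surjective, so $A$ is complex periodic.

Now let $A$ be complex periodic. By Recollection \ref{facts}(a), $A[\CP^\infty]$ is a formal group. In local coordinates $f$ is a power series $ct+\cdots$, and the Bott map is multiplication by $c$. So $f$ is an orientation exactly when it is an isomorphism on $\pi_0$, which by flatness means that it is an equivalence. Thus $\M(A)$ is the space of formal groups equipped with an equivalence from $A[\CP^\infty]$, and this is contractible.
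\end{proof}

\subsection{Descent and the atlas}

\begin{theorem}\label{geometric}
The functor $\M$ is a geometric stack, with atlas $\Spec(\MP)$.
\end{theorem}

\begin{proof}
A finite product of $\E$-rings is complex periodic exactly when each factor is. By Proposition \ref{points}, descent thus reduces to the following claim: if $A\to A'$ is faithfully flat and $A'$ is complex periodic, then so is $A$.

The maps \eqref{periodic} for $A$ become bijective after base change to $\pi_0(A')$, so they are bijective. The obstruction to extending a class in $\widetilde A^2(\CP^n)$ over $\CP^{n+1}$ is its pullback along the attaching map $S^{2n+1}\to\CP^n$, an element of $\pi_{2n-1}(A)$. Its image in $\pi_{2n-1}(A')$ vanishes by Recollection \ref{facts}(a), and $\pi_*(A)\to\pi_*(A')$ is injective. Hence $1\in\widetilde A^2(\CP^1)$ extends successively over all the $\CP^n$, and so over $\CP^\infty$. This proves the claim.

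Since $\M$ takes only empty and contractible values, its diagonal is an equivalence, and in particular affine. For the same reason, if $A$ and $A'$ are complex periodic, then
$$
\Spec(A)\times_{\M}\Spec(A')\simeq\Spec(A\otimes A').
$$
The ring $\MP$ is complex periodic. By Recollection \ref{facts}(b) and (d), $A\otimes\MP$ is the direct sum of $A$ and further even suspensions of $A$. These are locally free, so $A\to A\otimes\MP$ is faithfully flat.
\end{proof}

For an $\E$-ring $E$, write $E^{[\bullet]}=E^{\otimes(\bullet+1)}$ for its Amitsur complex. The proof shows that the \v Cech nerve of our atlas is $\Spec(\MP^{[\bullet]})$.

\subsection{The underlying ordinary stack}\label{sub:heart}
The oriented formal group over a complex periodic ring $A$ has the underlying ordinary formal group $\Spf A^0(\CP^\infty)$. This gives natural maps $\M(A)\to\Mo(\pi_0(A))$, and by adjunction a map $(\M)^\heartsuit\to\Mo$.

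\begin{prop}\label{heart}
The map $(\M)^\heartsuit\to\Mo$ is an equivalence.
\end{prop}

\begin{proof}
Put $Y_n=\Spec(\pi_0(\MP^{[n]}))$, so that $(\M)^\heartsuit\simeq|Y_\bullet|$ by \eqref{presentation}. The coordinate $t=ux_{\MU}$ gives a formal group law over $\pi_0(\MP)=\bigoplus_k\pi_{2k}(\MU)u^{-k}$, and Theorem \ref{quillen} says that this law is universal. So $Y_0$ classifies formal groups with a coordinate. Coordinates exist locally, and hence $\Mo$ is the colimit of the \v Cech nerve of $Y_0\to\Mo$. To identify $Y_\bullet$ with this nerve, it suffices to show that
\begin{equation}\label{nerve}
Y_n\to Y_{n-1}\times_{\Mo}Y_0
\end{equation}
is an isomorphism for all $n\ge1$.

Let $A=\MP^{[n-1]}$, with the coordinate $t_A=u_Ax_A$ from its first factor. The target of \eqref{nerve} classifies a second coordinate $\sum_{i\ge0}\beta_it_A^{i+1}$, so its ring of functions is $\pi_0(A)[\beta_0^{\pm1},\beta_1,\dots]$. The map \eqref{nerve} classifies the coordinate $t$ from the last factor of $A\otimes\MP$. By Recollection \ref{facts}(b), it is given by $\beta_i\mapsto ub_iu_A^{-i-1}$. This is an isomorphism onto the degree zero part of $\pi_*(A\otimes\MP)=\pi_*(A)[u^{\pm1},b_1,b_2,\dots]$.
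\end{proof}

\subsection{Global functions and the Adams--Novikov spectral sequence}
The remaining three assertions all come from one observation.

\begin{lemma}\label{retract}
Let $E\to E'$ be a map of $\E$-rings which has a retraction as a map of spectra. Then $E^{[\bullet]}\to E'^{[\bullet]}$ induces an equivalence on totalizations, and an isomorphism of Bousfield--Kan spectral sequences from the second page on.
\end{lemma}

\begin{proof}
Say that $E$ \textit{resolves} a spectrum $N$ if $N\to N\otimes E^{[\bullet]}$ induces an equivalence on totalizations and a quasi-isomorphism on each $\pi_t$. This holds when $N$ is an $E$-module, as the action supplies an extra codegeneracy. It also passes to retracts of the spectrum $N$. Now $E'^{[a]}$ is a module over both $E$ and $E'$, and $E^{[a]}$ is a retract of it. So both rings resolve both spectra.

Consider the following diagram, which is cosimplicial in $a$ and in $b$:
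\begin{equation}\label{double}
\begin{tikzcd}
E^{[a]}\ar[r]\ar[d,equal] & E^{[a]}\otimes E^{[b]}\ar[d] & E^{[b]}\ar[l]\ar[d]\\
E^{[a]}\ar[r] & E^{[a]}\otimes E'^{[b]} & E'^{[b]}.\ar[l]
\end{tikzcd}
\end{equation}
The left horizontal maps are resolutions for each fixed $a$, and the right ones for each fixed $b$. All four therefore induce equivalences on totalizations, and quasi-isomorphisms on the total complexes of the first-quadrant double complexes given by $\pi_t$. The same then holds for the middle vertical map, and so for the right one.
\end{proof}

By Recollection \ref{facts}(d), the lemma applies to $\MU\to\MP$.

\begin{prop}\label{functions}
The unit $S\to\sO(\M)$ is an equivalence.
\end{prop}

\begin{proof}
By \eqref{presentation} and Lemma \ref{retract}, we have $\sO(\M)\simeq\Tot(\MU^{[\bullet]})$. Let $I$ be the fiber of $S\to\MU$. The fiber of $S\to\Tot_n(\MU^{[\bullet]})$ is the total fiber of the cube $(S\to\MU)^{\otimes(n+1)}$, which is $I^{\otimes(n+1)}$; see \cite[Proposition 2.14]{MNN}. It is $(n+1)$-connective by Recollection \ref{facts}(c), so the limit of these fibers vanishes.
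\end{proof}

\begin{prop}\label{ANSS}
The map $\MU\to\MP$ identifies the Adams--Novikov spectral sequence with the descent spectral sequence of $\M$, from the second page on and compatibly with the abutments.
\end{prop}

\begin{proof}
They are the Bousfield--Kan spectral sequences of $\MU^{[\bullet]}$ and $\MP^{[\bullet]}$, so Lemma \ref{retract} applies. Proposition \ref{heart} puts the second page in the form stated in Theorem \ref{main}.
\end{proof}

\begin{remark}
The choice of atlas is immaterial. If $E\to E'$ is a map between atlases of $\M$, then the horizontal maps in \eqref{double} are resolutions by faithfully flat descent, and the same proof applies. Any atlas $A$ is joined to $\MP$ by the maps of atlases $A\to A\otimes\MP\leftarrow\MP$.
\end{remark}

\subsection{Ind-coherent sheaves}

\begin{theorem}\label{indcoh}
Global sections give a symmetric monoidal equivalence $\IndCoh(\M)\simeq\Sp$.
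\end{theorem}

\begin{proof}
The functor $N\mapsto\sO_{\M}\otimes N$ from compact spectra to $\QCoh(\M)$ is exact and symmetric monoidal. By Proposition \ref{functions} it induces an equivalence on the endomorphism spectrum of $S$. Since $S$ generates the compact spectra as a thick subcategory, the functor is fully faithful. Its source is idempotent complete, so its image is the thick subcategory generated by $\sO_{\M}$. Ind-completion gives a symmetric monoidal equivalence $\Sp\simeq\IndCoh(\M)$. Its inverse is its right adjoint, the mapping spectrum out of $\sO_{\M}$.
\end{proof}

\section{Complex bordism and the Lazard ring}\label{sec:bordism}

It remains to prove the result used in Proposition \ref{heart}.

\subsection{Quillen's Theorem}
Put $R=\pi_*(\MU)$ and let $F$ be its formal group law. The ring $L$ is generated by the coefficients $a_{ij}$, $i,j\ge1$, of the universal formal group law. With the grading $|a_{ij}|=2(i+j-1)$, the map $L\to R$ classifying $F$ preserves degrees.

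\begin{theorem}[Quillen]\label{quillen}
The map $L\to R$ is an isomorphism.
\end{theorem}

\begin{proof}
Lemma \ref{lazard} and Proposition \ref{onto} below give surjections of graded rings
$$
\Z[\xi_1,\xi_2,\dots]\to L\to R,\qquad|\xi_i|=2i.
$$
By Recollection \ref{facts}(c), the two outer terms have the same finite rank in each degree. The kernel of the composite is thus a subgroup of rank zero in a free abelian group, so it vanishes. Both maps are therefore bijective.
\end{proof}

\subsection{A square of Thom spaces}
Let $C\subseteq R$ be the image of $L$. Let $\ell$ be the universal line bundle and $v=e(\ell)$, so that $\MU^*(\CP^\infty)=R[[v]]$. All power series are homogeneous, and we write $h_j$ for the coefficient of $v^j$ in $h$. The series $[i](v)=e(\ell^{\otimes i})=iv+\cdots$ lie in $C[[v]]$.

Fix a prime $p$. The circle bundle of $\ell^{\otimes p}$ is $q:B=S^\infty/\mu_p\to\CP^\infty$. Through $q^*$ we regard $\MU^*(B)$ as an $R[[v]]$-module. With $\lambda=q^*\ell$, the bundle on $B$ associated to the regular representation of $\mu_p$ is $\rho=1\oplus\bar\rho$, where $\bar\rho=\lambda\oplus\dots\oplus\lambda^{\otimes(p-1)}$. Thus
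$$
e(\bar\rho)=q^*w,\qquad w=\prod_{i=1}^{p-1}[i](v)\in C[[v]].
$$

\begin{lemma}\label{square}
Let $a\in R_d$ with $d>0$, and suppose that $C_i=R_i$ for all $i<d$. Then there are an integer $n\ge1$ and a class $y\in\MU^{-d}(B)$, restricting to zero on a point, such that
$$
w^n(y-a)\in q^*C[[v]].
$$
\end{lemma}

\begin{proof}
Represent $a$ by a map $g:S^d\wedge S^{2n}\to T$, where $T$ is the Thom space of the tautological bundle $\gamma$ of rank $n\ge1$ on a finite-dimensional Grassmannian $X$. Suppressing suspension isomorphisms, we have $g^*U_\gamma=a$.

For a pointed space $K$, let $D(K)=(K^{\wedge p}\wedge S^\infty_+)/\mu_p$, where $\mu_p$ permutes the factors cyclically. The diagonal gives a natural map $\Delta:K\wedge B_+\to D(K)$. With $\delta$ induced by the diagonal of $S^d$, we obtain a commutative diagram
$$
\begin{tikzcd}
S^d\wedge S^{2n}\wedge B_+\ar[rr,"g\wedge1"]\ar[d,"1\wedge\Delta"'] & & T\wedge B_+\ar[d,"\Delta"]\\
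S^d\wedge D(S^{2n})\ar[r,"\delta"] & D(S^d\wedge S^{2n})\ar[r,"D(g)"] & D(T).
\end{tikzcd}
$$
The space $D(T)$ is the Thom space of the rank $np$ bundle $(\gamma^{\times p}\times S^\infty)/\mu_p$. Let $U$ be its Thom class. Along the diagonal, this bundle pulls back to $\gamma\otimes\rho=\gamma\oplus(\gamma\otimes\bar\rho)$ on $X\times B$, and $\Delta$ is induced by the inclusion of the first summand. Hence
\begin{equation}\label{diagonal}
\Delta^*U=U_\gamma\cdot e(\gamma\otimes\bar\rho).
\end{equation}
We pull $U$ back to the upper left corner along both routes.

\textit{The lower route.} The space $D(S^{2n})$ is the Thom space of $n\rho$ over $B$. The bottom row therefore pulls $U$ back to $yU_{n\rho}$ for a unique $y\in\MU^{-d}(B)$. Over a point of $B$, the map $\delta$ is a map $S^{d+2np}\to S^{dp+2np}$, which is null because $d>0$. So $y$ restricts to zero on a point. By \eqref{diagonal} for the bundle $\mathbf C^n$ over a point, the left vertical map pulls $yU_{n\rho}$ back to $w^ny$.

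\textit{The upper route.} If $x_1,\dots,x_n$ are the Chern roots of $\gamma$, then $e(\gamma\otimes\bar\rho)$ is the pullback from $X\times\CP^\infty$ of
$$
\prod_{j=1}^n\prod_{i=1}^{p-1}F(x_j,[i](v))=w^n+\sum_m m\cdot f_m(v),\qquad f_m\in C[[v]].
$$
Here $m$ runs over the non-constant monomials in the Chern classes of $\gamma$. Only finitely many of them are non-zero, as $X$ is finite-dimensional. By \eqref{diagonal}, this route gives $w^na+\sum_mg^*(U_\gamma m)f_m(v)$. Each $g^*(U_\gamma m)$ is an element of $R$ of degree less than $d$, and so lies in $C$. Equating the two results proves the lemma.
\end{proof}

\begin{prop}\label{onto}
The map $L\to R$ is surjective.
\end{prop}

\begin{proof}
We show by induction that $C_d=R_d$. This is clear for $d\le0$. Let $a\in R_d$ with $d>0$, fix a prime $p$, and take $n$ and $y$ from Lemma \ref{square}.

For $0<i<p$, choose $j>0$ with $ij\equiv1\pmod p$. As $\lambda^{\otimes p}$ is trivial, $q^*v=q^*[j]([i](v))$, and $[j]([i](v))$ is a multiple of $[i](v)$ in $C[[v]]$. So $q^*v^{p-1}\in q^*(wC[[v]])$. With $N=n(p-1)$, the lemma therefore gives
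\begin{equation}\label{relation}
v^N(y-a)=q^*f\qquad\text{for some }f\in C[[v]].
\end{equation}

Consider the Gysin sequence of $q$, an exact sequence of $C[[v]]$-modules
$$
R[[v]]\xrightarrow{\ [p](v)\ }R[[v]]\xrightarrow{\ q^*\ }\MU^*(B)\xrightarrow{\ \partial\ }R[[v]].
$$
Applying $\partial$ to \eqref{relation} gives $v^N\partial y=0$, whence $\partial y=0$. Thus $y=q^*h$ for some $h\in R[[v]]$, and $h_0=0$ because $y$ vanishes on a point. By exactness, \eqref{relation} lifts to an identity of power series
\begin{equation}\label{series}
v^N(h-a)=f+[p](v)\,k,\qquad k\in R[[v]].
\end{equation}
Write $[p](v)=pv+\sum_{j\ge2}r_jv^j$, with $r_j\in C_{2j-2}$. The coefficient of $v^N$ in \eqref{series} reads
$$
-a=f_N+p\,k_{N-1}+\sum_{j=2}^Nr_jk_{N-j}.
$$
For $j\ge2$, the element $k_{N-j}$ has degree $d-2j+2<d$, so it lies in $C$. Hence $a\in C_d+pR_d$. The group $R_d/C_d$ is thus divisible by every prime. It is finitely generated, so it is zero.
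\end{proof}

\subsection{Generators of the Lazard ring}

\begin{lemma}[Lazard]\label{lazard}
The ring $L$ is generated by one element in each positive even degree.
\end{lemma}

\begin{proof}
For $n\ge2$, let $Q_n$ be the group of indecomposables of $L$ in degree $2n-2$. We must show that it is cyclic. It is finitely generated, so it suffices to show that $\dim\Hom(Q_n,\mathbf F_p)\le1$ for every prime $p$.

A homomorphism $\phi:Q_n\to\mathbf F_p$ is determined by the form $f(x,y)=\sum_{i+j=n}\phi(a_{ij})x^iy^j$. Read modulo decomposables, the axioms of a formal group law say that
$$
f(x,0)=0,\quad f(x,y)=f(y,x),\quad f(x,y)+f(x+y,z)=f(y,z)+f(x,y+z).
$$
Let $Z_n$ be the space of forms of degree $n$ over $\mathbf F_p$ satisfying these equations, and note that $Z_1=0$. We show by induction that $\dim Z_n\le1$.

Let $\kappa(f)$ be the coefficient of $x^{n-1}y$ in $f$. Differentiating the last equation in $z$ at $z=0$ gives
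\begin{equation}\label{derivative}
\partial_yf=\kappa(f)\big((x+y)^{n-1}-y^{n-1}\big).
\end{equation}
If $\kappa(f)=0$, then by symmetry both partial derivatives vanish, so $f$ is a polynomial in $x^p$ and $y^p$. Thus $\ker\kappa$ is zero when $p\nmid n$, and embeds in $Z_{n/p}$ when $p\mid n$. This settles the cases $p\nmid n$ and $n=p$.

In the remaining case $p\mid n$ and $n>p$. The coefficient of $x^{n-p}y^{p-1}$ in \eqref{derivative} then gives $0=\kappa(f)\binom{n-1}{p-1}=(-1)^{p-1}\kappa(f)$. So $Z_n=\ker\kappa$ embeds in $Z_{n/p}$, and the inductive hypothesis applies.
\end{proof}

This completes the proof of Theorem \ref{quillen}, and with it that of Theorem \ref{main}.

\end{document}
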